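\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\nbar}{\bar{\mathfrak{n}}}
\newcommand{\rhobar}{\bar{\rho}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\ho}{\mathbin{\widehat{\otimes}}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Conv}{Conv}
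\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rec}{rec}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\numberwithin{equation}{subsection}

\title{A functional equation for the parabolic ordinary parts of mod $p$ cohomology for $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi$ be a Hecke eigenspace in the mod $p$ cohomology of a definite unitary group of rank $n$, with local Galois representation $\rhobar$ at $p$. Each filtration of $\rhobar$ cuts out a parabolic ordinary part of $\pi$, which is a representation of a Levi subgroup, in general of infinite dimension. For $p$ unramified and $\rhobar$ generic, we prove that if the graded pieces are semisimple then this representation, suitably twisted, does not depend on their order. For semisimple $\rhobar$ we also decompose $\pi$ as a direct sum of parabolic inductions of representations with supersingular socle. The tame level is arbitrary at split places, and the first result holds for completed cohomology too.
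\end{abstract}

Let $F$ be a CM field with maximal totally real subfield $F^+$, and let $\bar r:G_F\to\GL_n(\F)$ arise from a definite unitary group that splits at the places above $p$. The eigenspace $\pi=S(U^p,\F)[\m]$ of $\bar r$ in the space of mod $p$ automorphic forms is an admissible representation of $G_p=\prod_{v|p}\GL_n(F_{\tilde v})$. It is the natural candidate for the mod $p$ Langlands correspondent of the restriction $\rhobar$ of $\bar r$ to the places above $p$. Breuil, Herzig, Hu, Morra and Schraen \cite{BHHMS} conjecture that its structure is governed by the parabolic subgroups through which $\rhobar$ factors. For instance, if $\rhobar$ is semisimple and generic, then $\pi$ should be a direct sum of parabolic inductions of supersingular representations.

For general $n$ the main evidence concerns principal series. If $p$ is totally split and $\rhobar$ is upper triangular, Breuil and Herzig \cite{BH} find a principal series in $\pi$ for each complete flag preserved by $\rhobar$, and Enns \cite{En} proves that at a particular tame level these all have the same multiplicity. The aim of this paper is to treat all parabolic subgroups. The multiplicities are then replaced by representations of Levi subgroups, which have supersingular constituents and no known description. We therefore have to compare two representations without being able to compute either one.

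A filtration $\cF$ of $\rhobar$ determines a standard parabolic subgroup $P_\cF$ of $G_p$ with Levi subgroup $L_\cF$, a direct summand $\Ord_\cF(\pi)$ of Emerton's ordinary part $\Ord_{P_\cF}(\pi)$, and an explicit character $\delta_\cF$ of $L_\cF$. Assume that $p$ is unramified in $F$, that $\rhobar$ is generic, and that the usual Taylor--Wiles hypotheses hold (Section \ref{subsec:setup}).

\begin{thmA}[Theorem \ref{thm:main}]
Let $\cF$ and $\cF'$ be filtrations of $\rhobar$ whose graded pieces are semisimple and agree up to order, for example any two composition series. Then, after permuting the factors of the Levi subgroup,
\[
\Ord_\cF(\pi)\otimes\delta_\cF\cong\Ord_{\cF'}(\pi)\otimes\delta_{\cF'}.
\]
\end{thmA}

Call an admissible representation \emph{cuspidal} if its ordinary parts vanish for all proper parabolic subgroups.

\begin{thmB}[Theorem \ref{thm:application}]
If $\rhobar$ is semisimple, then
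\[
\pi\cong\bigoplus_{\cF}\Ind_{\overline P_\cF}^{G_p}\pi_\cF,
\]
where $\cF$ runs over all filtrations of $\rhobar$. Each $\pi_\cF$ is cuspidal with supersingular socle, and $\pi_\cF\otimes\delta_\cF$ depends only on the unordered set of graded pieces of $\cF$.
\end{thmB}

For complete flags, Theorem A gives the theorem of \cite{En} at more general levels, though under a stronger genericity hypothesis. It belongs to the tradition of companion form theorems \cite{Gro,GG,LLLM2}, which give the existence of a companion; here the whole representation of the Levi subgroup is carried over. We prove it over quotients of the big Hecke algebra, and so also obtain an analogue in any rank of the $p$-adic companion theorem of Breuil and Emerton \cite{BE} (Corollary \ref{cor:banach}). For $n=2$, the splitting off of the two principal series in Theorem B is proved in \cite{BHHMS} from the Gelfand--Kirillov dimension and the self-duality of $\pi$. Parabolic ordinary parts were studied by Breuil and Ding \cite{BD} for blocks of size at most two, through the correspondence for $\GL_2(\Qp)$. We use none of these tools.

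Theorem B reduces the semisimplicity conjecture of \cite{BHHMS} to the cuspidal representations $\pi_\cF$, but does not settle it. We do not prove that the $\pi_\cF$ are semisimple, nor that they depend only on $\rhobar$. Our genericity hypothesis is the inexplicit one of \cite{LLLM1}.

Here is the method, when $\rhobar=\rhobar_1\oplus\rhobar_2$. Let $P=MN$ be the corresponding parabolic subgroup and $d=\dim_{\Qp}N$. The locus where $\rhobar_2$ lifts to a subrepresentation is cut out by $d$ equations. Their Koszul complex on patched cohomology, together with Emerton's description of $H^d\Ord_{\overline P}$, yields an $M$-equivariant map from $\Ord_P$ to $\Ord_{\overline P}$ over the split locus. We evaluate this map on an extremal Serre weight as a Yoneda product along a chain of $d+1$ extremal weights, and find a nonzero Jacobian determinant. The product can be formed inside a parabolic induction because of a vanishing theorem for the homology of $\overline N_0$ (Proposition \ref{prop:kostant}). Fitting's lemma then shows that the map is an isomorphism.

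Section \ref{sec:local} contains the local results on lifting rings and weights. Section \ref{sec:patched} studies patched representations axiomatically. Section \ref{sec:patching} proves the main results.

\subsection{Acknowledgements}

This paper depends on the work of Le, Le Hung, Levin and Morra \cite{LLL,LLLM1,LLLM2} and on \cite{LLMPQ}. Proposition \ref{prop:extremal} is essentially due to Le and Le Hung \cite{LL}, whose idea of passing between outer weights we follow; we include a proof that fits our axioms. The comparison of lattices in Lemma \ref{lem:adjacent} is modelled on \cite{EGS}, and the passage to Lie algebra homology in Proposition \ref{prop:kostant} is the method of Lazard used in \cite{PT}.

\subsection{Notation and conventions}

The coefficient field $E/\Qp$ is finite and large, with integers $\cO$, uniformizer $\varpi$ and residue field $\F$. We write $(-)^\vee$ for Pontryagin duality. The cyclotomic character $\epsilon$ has Hodge--Tate weight $1$, and uniformizers correspond to geometric Frobenius elements.

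The letter $L$ denotes a group $\prod_i\GL_{n_i}(K_i)$ with $n_i\le n$ and $K_i/\Qp$ unramified. Its standard maximal compact subgroup is $L_0$, with principal congruence subgroups $L_k$. For a standard parabolic subgroup $P=MN$ we write $\overline P=M\overline N$ for the opposite one, and $N_0=N\cap L_0$, and so on. Induction is unnormalized. A \emph{Serre weight} is an irreducible smooth $\F$-representation of $L_0$. We put
\[
e_L=\sum_i\left(n_i^2+[K_i:\Qp]\,\tfrac{n_i(n_i-1)}{2}\right).
\]

A Galois representation $\rhobar$ for $L$ is a tuple of $n_i$-dimensional representations of the groups $G_{K_i}$, called its \emph{members}. We write $R_{\rhobar}$ for the completed tensor product of their universal lifting rings. A de Rham representation has \emph{weight $\eta$} if each member has Hodge--Tate weights $0,\dots,n_i-1$ at every embedding. An irreducible smooth $\Qpbar$-representation $\Sigma$ of $\GL_m(K)$ \emph{matches} $\rho$ if $\mathrm{WD}(\rho)$ and $\rec(\Sigma\otimes|\det|^{(m-1)/2})$ have the same semisimplification.

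\section{Lifting rings and Serre weights}\label{sec:local}

\subsection{Parabolic lifting rings}\label{subsec:parabolic}

A \emph{filtration} $\cF$ of $\rhobar$ is a strictly increasing filtration of each member by subrepresentations. The dimensions of the graded pieces define a standard parabolic subgroup $P_\cF\subseteq L$ with Levi subgroup $L_\cF$. If a member has graded pieces $\rhobar_1,\dots,\rhobar_k$, starting with the subrepresentation, let $m_i=\sum_{j>i}\dim\rhobar_j$. Taking all members together, we set
\[
\rhobar_\cF=(\rhobar_i\otimes\bar\epsilon^{-m_i})_i,\qquad \delta_\cF=\boxtimes_i\,(\epsilon^{m_i}\circ\det).
\]
Thus $\rhobar_\cF$ is a Galois representation for $L_\cF$. We assume the following of each member, which will be part of our genericity hypothesis.
\begin{itemize}
\item[(G)] The constituents are absolutely irreducible and distinct, and none is the twist of a constituent by $\bar\epsilon$. Distinct subrepresentations of the semisimplification having the same dimension have distinct determinants.
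\end{itemize}

We say that $(\cF,\cF')$ is a \emph{pair of opposite filtrations} if one member of $\rhobar$, say of $G_K$, is a direct sum $\rhobar_1\oplus\rhobar_2$, and the only nontrivial step of $\cF$ (resp.\ $\cF'$) is $\rhobar_1$ (resp.\ $\rhobar_2$). In this case we write $P_\cF=P=MN$, identify $P_{\cF'}$ with $\overline P$ by a permutation matrix, and put $d=\dim_{\Qp}N=[K:\Qp]\dim\rhobar_1\dim\rhobar_2$.

\begin{lemma}\label{lem:rings}
The lifts of $\rhobar$ to which $\cF$ lifts are classified by a quotient $R_\cF$ of $R_{\rhobar}$. A choice of bases of the graded pieces makes $R_\cF$ a power series ring in $e_L-e_{L_\cF}$ variables over $R_{\rhobar_\cF}$.

If $(\cF,\cF')$ is a pair of opposite filtrations, the kernel of $R_{\rhobar}\to R_{\cF'}$ is generated by $d$ elements $\beta=(\beta_1,\dots,\beta_d)$, whose images are part of a set of variables for $R_\cF$ over $R_{\rhobar_\cF}$.
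\end{lemma}

\begin{proof}
A lift of $\cF$ is unique because the constituents are distinct, so $R_\cF$ is a quotient of $R_{\rhobar}$. By (G) and Tate duality, $H^2$ vanishes on all subquotients of $\mathrm{ad}\,\rhobar$. This gives formal smoothness, and the Euler characteristic formula gives the dimensions. In particular $R_{\cF'}$ is smooth of codimension $d$ in $R_{\rhobar}$. The ring $R_\cF/\beta$ classifies split lifts, so it is formally smooth over $R_{\rhobar_\cF}$ of relative dimension $2\dim\rhobar_1\dim\rhobar_2=e_L-e_M-d$.
\end{proof}

\subsection{Tame types and predicted weights}\label{subsec:types}

We follow \cite[\S2]{LLLM1}. Over $\F$ the group $L$ gives a product of general linear groups, one for each embedding of each $K_i$; we call these its \emph{factors}. Let $X$ be the character group of the diagonal torus, $W$ the Weyl group, $X^0=X^W$, and $\tW=X\rtimes W=W_a\rtimes\Omega$, where $\Omega$ stabilizes the dominant base alcove $A_0$. Let $\varphi$ be the Frobenius automorphism permuting the factors (denoted $\pi$ in \emph{loc.\ cit.}). Let $\eta$ be $(m-1,\dots,0)$ on each factor $\GL_m$, and let $w_h=w_0t_{-\eta}$. An alcove is \emph{restricted} if the simple coroots take values in $(0,1)$ on it, and $w\in\tW$ is restricted if $wA_0$ is. The element $w_h$ permutes the restricted alcoves, and exchanges $A_0$ with the highest one, $\eta+w_0A_0$.

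For $y,z\in\tW$ write $y\preceq z$ if
\[
y(b)\in\Conv(Wz(b))\quad\text{for all }b\in\overline{A}_0.
\]
It is enough to check this for $b\in X\cap\overline A_0$. Equivalently, $y$ lies below the longest element of $Wz$ in the Bruhat order. Indeed the Bruhat order is detected modulo the maximal parabolic subgroups \cite[Theorem 2.6.1]{BB}, and in type $A$ every vertex is special, so that the resulting orders on double cosets are dominance orders. On dominant alcoves $\preceq$ is the linkage order $\uparrow$ \cite[Theorem 4.1.1]{LLL}.

Put $g\bullet\xi=p\,g(\xi/p)$. Call $\xi\in X$ \emph{deep} if each $\langle\xi,\alpha^\vee\rangle$ is farther from $p\Z$ than a suitable constant depending only on $n$. For deep $\xi$ we write $\xi'\preceq\xi$ if $\xi'=g\bullet\xi$ with $g\in W_a$, and $g(b)\in\Conv(Wb)$ for all $b$ in the alcove of $\xi/p$. The analogous relation $\preceq_M$ for a Levi subgroup $M$ implies $\preceq$.

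Each $x=t_\mu s\in\tW$ gives a tame inertial type $\tau(x)=\tau(s,\mu)$, and for $\nu\in X$ and $u\in W$ we have
\begin{equation}\label{eq:types}
\tau(t_\mu s)\cong\tau(t_{\mu+p\nu-s\varphi(\nu)}s),\qquad\tau(x)\cong\tau(ux\varphi(u)^{-1}).
\end{equation}
Let $\sigma(\tau)$ be the Deligne--Lusztig representation of $L_0$ attached to a tame type $\tau$. Let $R^\tau$ be the quotient of $R_{\rhobar}$ for potentially crystalline lifts of weight $\eta$ and type $\tau$. A \emph{presentation} of a semisimple $\rhobar$ is an element $a=t_\mu s$ with $\mu\in pA_0$ such that $\bar\tau(a)$ is the restriction of $\rhobar$ to inertia.

\begin{definition}\label{def:generic}
A representation $\rhobar$ with members of dimension $n$ is \emph{generic} if $\rhobar^{\mathrm{ss}}$ has a presentation $t_\mu s$ such that $\mathsf P(\mu_j)\not\equiv0\bmod p$ for each factor $j$. Here $\mathsf P\in\Z[X_1,\dots,X_n]$ is a nonzero polynomial depending only on $n$. We also call generic all the representations $\rhobar_\cF$ obtained from such a $\rhobar$.
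\end{definition}

We choose $\mathsf P$ so that genericity implies that $p$ is large, that (G) holds, that all points within a suitable bounded distance of $\mu$ are deep, and that Theorem \ref{thm:LLLM} holds. This is achieved by a product of an integer, of affine linear forms, and of finitely many translates of the polynomials of \cite{LLLM1} in subsets of the variables.

For the rest of Sections \ref{sec:local} and \ref{sec:patched}, let $\rhobar$ be semisimple and generic, with presentation $a$. For restricted $w$, let $F(w,\omega)$ be the Serre weight of highest weight $\varphi^{-1}(w)\bullet\omega-\eta$. Herzig's set of predicted weights is
\[
W^?(\rhobar)=\{F(w,\omega): w\text{ restricted},\ t_{-\omega}a\preceq w\},
\]
and the pair $(w,\omega)$ is unique up to $(w,\omega)\mapsto(t_\nu w,\omega-\nu)$ with $\nu\in X^0$ \cite[\S2.6]{LLLM1}. By \eqref{eq:types} this can be restated as follows (see also \cite[\S10]{GHS}). If $\xi$ is deep and $\xi-\eta$ is $p$-restricted, then
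\begin{equation}\label{eq:herzig}
F(\xi-\eta)\in W^?(\rhobar)\iff\rhobar|_I\cong\bar\tau(t_{\xi'}u)\ \text{ for some }u\in W,\ \xi'\preceq\xi.
\end{equation}
For $\sigma=F(w,\omega)\in W^?(\rhobar)$ put
\[
D(\sigma)=\{x\in\tW:t_{-\omega}x\preceq w_hw\},
\]
and say that $\sigma$ is \emph{outer} for $x$ if $t_{-\omega}x\in Ww_hw$. We call $x$ and $\tau(x)$ \emph{relevant} if $x$ lies in some $D(\sigma)$.

The \emph{extremal} weights are those with $t_{-\omega}a\in Ww$. They are indexed by $W\eta$: if $w$ is restricted with linear part $\bar w$ and $\eta'=\bar w^{-1}\eta$, we put
\[
\sigma_{\eta'}=F(w,aw^{-1}(0)),\qquad\tau_{\eta'}=\tau(at_{-\eta'}),
\]
and call $\tau_{\eta'}$ an extremal type. Two extremal weights are \emph{adjacent} if their indices lie in adjacent Weyl chambers.

\begin{theorem}[\cite{En2,LLL,LLLM1,LLLM2,LLMPQ}]\label{thm:LLLM}
\leavevmode
\begin{enumerate}
\item For relevant $x$, a weight $\sigma\in W^?(\rhobar)$ occurs in the reduction of $\sigma(\tau(x))$ if and only if $x\in D(\sigma)$. It occurs exactly once if it is outer.
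\item There are nonempty closed subsets $C_\sigma\subseteq\Spec R_{\rhobar}/\varpi$ of pure dimension $e_L$, for $\sigma\in W^?(\rhobar)$, no two having a common component, with the following property. For relevant $x$ and any $E$, the ring $R^{\tau(x)}$ is a domain, and its special fibre is set-theoretically the union of the $C_\sigma$ with $x\in D(\sigma)$.
\item The ring $R^{\tau_{\eta'}}$ is formally smooth over $\cO$. The only predicted weight in $\tau_{\eta'}$ is $\sigma_{\eta'}$, and it is outer.
\item Two adjacent extremal weights are the only predicted weights in some relevant type $\tau$, for which both are outer and
\[
R^\tau\cong\cO[[X,Y,Z_1,\dots,Z_{e_L-1}]]/(XY-p).
\]
\item Let $\sigma$ be any Serre weight. Suppose that $\rhobar$ has a potentially semistable lift of weight $\eta$ and type $\tau$ for every tame $\tau$ such that $\sigma$ occurs in the reduction of $\sigma(\tau)$. Then $\sigma\in W^?(\rhobar)$.
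\end{enumerate}
\end{theorem}

\begin{proof}[References]
Part 1 is Jantzen's generic decomposition pattern \cite[\S2.3]{LLLM1}. Part 2 is \cite[Theorems 7.3.2 and 7.4.2]{LLLM1}, together with the equality of the geometric and predicted weights of a generic tame $\rhobar$ \cite[\S\S4.7, 7.4]{LLLM1}. Part 3 is in \cite[\S\S3.4, 4.1]{LLL}, and part 5 is weight elimination \cite{En2}, \cite[\S4.2]{LLL}.

For part 4, let the indices be $\bar w^{-1}\eta$ and $\bar w^{-1}s_\alpha\eta$ with $\alpha$ simple, and take $x=aw^{-1}s_\alpha t_{-\eta}w$. The restricted element for the second weight is $t_\nu s_\alpha w$ with $\langle\nu,\alpha^\vee\rangle=1$, and it gives the same $x$. So both weights are outer for $x$. The shape $x^{-1}a$ has colength one, so $R^\tau$ is formally smooth over $\cO$ or over $\cO[[X,Y]]/(XY-p)$ by \cite[\S4]{LLLM2} or the main theorem of \cite{LLMPQ}. Part 2 now gives the claim.
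\end{proof}

Let $(\cF,\cF')$ be a pair of opposite filtrations of $\rhobar$. There is $u\in W$ such that $a'=ua\varphi(u)^{-1}$ has linear part in $W_M$, and its two blocks describe $\rhobar_1$ and $\rhobar_2$. In this situation we relabel the extremal weights by $\varphi(u)$, so that $\tau_{\eta'}=\tau(a't_{-\eta'})$. This preserves adjacency. Write $\eta_\cF\in X$ for the character of $M$ given by the exponents $m_i$, and similarly $\eta_{\cF'}$.

\begin{lemma}\label{lem:ordinary ring}
Let $\tau_M$ be an extremal type of $\rhobar_\cF$, so that $\tau_M=\tau(a't_{-\eta_\cF-\theta})$ with $\theta\in W_M\eta_M$, and let $\tau=\tau_{\theta+\eta_\cF}$. Then $\sigma(\tau)$ is the Harish-Chandra induction of $\sigma(\tau_M)$, and $R^\tau=R_\cF\otimes_{R_{\rhobar_\cF}}R^{\tau_M}$. The same holds for $\cF'$.
\end{lemma}

\begin{proof}
The first claim is transitivity of Deligne--Lusztig induction. A $\Qpbar$-point of the tensor product is an extension of de Rham representations in which the Hodge--Tate weights of the subrepresentation exceed those of the quotient. It is therefore de Rham \cite[\S1]{Nek}, of weight $\eta$ and type $\tau$, and it has no monodromy since $\tau$ is multiplicity free. The tensor product is formally smooth of dimension $1+e_L$, by Lemma \ref{lem:rings} and Theorem \ref{thm:LLLM}(3). So it is a quotient of the domain $R^\tau$ of the same dimension.
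\end{proof}

\subsection{Homology of the unipotent radical}

\begin{proposition}\label{prop:kostant}
Let $(\cF,\cF')$ be a pair of opposite filtrations of $\rhobar$. Let $\sigma=F(\xi-\eta)$ be a Serre weight with $\xi$ deep. If some constituent of the $M_0$-representation $H_*(\overline N_0,\sigma)$ lies in $W^?(\rhobar_\cF)$, then $\sigma\in W^?(\rhobar)$.
\end{proposition}

\begin{proof}
Write $\sL[\xi]$ and $\sL_M[\xi]$ for the simple algebraic representations over $\F$ of highest weight $\xi-\eta$, and $\nbar$ for the Lie algebra of $\overline N$ over $\F$. It is abelian.

\emph{Step 1.} Filter $\F[[\overline N_0]]$ by the powers of its augmentation ideal, and filter $\sigma$ by the weights on $\sL[\xi]$ of the minuscule cocharacter defining $P$. The associated graded objects are $U(\nbar)$ and the $U(\nbar)$-module $\sL[\xi]$. The bar complex gives an $M_0$-equivariant spectral sequence from $H_*(\nbar,\sL[\xi])$ to $H_*(\overline N_0,\sigma)$. So the given predicted weight occurs in the restriction to $M_0$ of a constituent $\sL_M[\theta]$ of $H_*(\nbar,\sL[\xi])$.

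\emph{Step 2: $\theta\preceq\xi$.} The action of the Harish-Chandra centre gives $\theta\in W\xi+pX$. Since $\theta-\xi$ lies in the root lattice, which is saturated in $X$, we have $\theta=g\bullet\xi$ with $g\in W_a$. Moreover $\theta-\eta$ is a weight of $\bigwedge\nbar\otimes\sL[\xi]$, so $\theta\in\Conv(W\xi)$. Both remarks apply to any $\xi'\in X$ such that $\xi'/p$ is in the same open alcove as $\xi/p$.

Fix such a $\xi'$, and let $\mathsf E$ be the simple module with extreme weight $\xi-\xi'$. By the translation principle \cite[II.7.15]{Jan}, $\sL[\xi]$ is a summand of $\sL[\xi']\otimes\mathsf E$. Filtering $\mathsf E$ so that $\overline N$ acts trivially on the graded pieces, we see that $\sL_M[\theta]$ occurs in $\sL_M[h\bullet\xi']\otimes\mathsf E$ for some constituent $\sL_M[h\bullet\xi']$ of $H_*(\nbar,\sL[\xi'])$, where $h\in W_a$. Replace $\sL_M[h\bullet\xi']$ by its Weyl module and apply Brauer's formula. By \cite[II.7.7]{Jan}, the only point of $W_a\bullet\xi$ that differs from $h\bullet\xi'$ by a weight of $\mathsf E$ is $h\bullet\xi$. So $\sL_M[\theta]$ occurs in the Weyl module for $M$ of highest weight $h\bullet\xi-\eta$. Strong linkage \cite[II.6.13]{Jan} gives $g\bullet\xi\preceq_Mh\bullet\xi$, whence
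\[
g\bullet\xi'\in\Conv(W_M(h\bullet\xi'))\subseteq\Conv(W\xi').
\]
Thus $g(b)\in\Conv(Wb)$ for every $b\in p^{-1}X$ in the alcove of $\xi/p$. On the dominant chamber this condition is a system of affine inequalities with integer coefficients and bounded linear parts. Every point of $X$ in the closure of the alcove is within $O(1/p)$ of such a $b$, on each factor. As $p$ is large, the inequalities hold at these points too, and so $\theta\preceq\xi$.

\emph{Step 3.} Write $\theta=\theta_0+p\nu$, with $\theta_0-\eta$ $p$-restricted and $\nu$ dominant for $M$. The point $\theta_0$ is deep, and the pairings of $\nu$ with the coroots of $M$ are bounded. By Steinberg's tensor product theorem and the translation principle, the constituents of $\sL_M[\theta]$ as an $M_0$-representation are the $\sL_M[\theta_0+\varphi(\nu')]$, with $\nu'$ a weight of the simple module of highest weight $\nu$.

One of these lies in $W^?(\rhobar_\cF)$. Since $\eta=\eta_M+\eta_\cF$, criterion \eqref{eq:herzig} for $M$ gives
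\[
\rhobar|_I\cong\bar\tau(t_{\theta_1+u'\varphi(\nu')}u)\qquad\text{with }u,u'\in W_M\text{ and }\theta_1\preceq_M\theta_0.
\]
By \eqref{eq:types} this is $\bar\tau(t_{\theta_1+p\nu''}u)$ for some $\nu''\in W_M\nu'$. For $M$-dominant $b$ we have $\Conv(W_Mb)+\Conv(W_M\nu)=\Conv(W_M(b+\nu))$. Hence $\theta_1+p\nu''\preceq_M\theta\preceq\xi$, and \eqref{eq:herzig} shows that $\sigma\in W^?(\rhobar)$.
\end{proof}

\section{Patched representations}\label{sec:patched}

\subsection{Existence of an extremal weight}

For a smooth $\cO$-torsion representation $\Pi$ of $L$, and a finitely generated $\cO$-module $\Theta$ with a smooth action of $L_0$, write $\cM(\Theta)=\Hom_{L_0}(\Theta,\Pi)^\vee$.

\begin{definition}\label{def:patched}
A \emph{patched representation} for $\rhobar$ is such a $\Pi$ with a commuting action of $\cR=R'\ho_\cO R_{\rhobar}$, where $R'$ is a complete local noetherian flat $\cO$-algebra with residue field $\F$, such that:
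\begin{enumerate}[label=P\arabic*]
\item the functor $\cM$ is exact, with values in finitely generated $\cR$-modules;
\item if $\sigma$ is a Serre weight with $\cM(\sigma)\ne0$, then $\sigma\in W^?(\rhobar)$ and $\cM(\sigma)$ is Cohen--Macaulay of dimension $\dim R'+e_L-1$;
\item if $\tau$ is relevant and $\Theta\subset\sigma(\tau)$ is a lattice, then $R_{\rhobar}$ acts on $\cM(\Theta)$ through $R^\tau$.
\end{enumerate}
\end{definition}

By P1, $\Pi$ is injective as a smooth $\cO$-torsion representation of $L_0$, and it is the union of the admissible representations $\Pi[\m_\cR^k]$. A direct summand of $\Pi$ as an $\cR[L]$-module is again patched. We call $\sigma$ \emph{modular} if $\cM(\sigma)\ne0$.

\begin{lemma}\label{lem:outer}
Let $\sigma$ be modular and $x\in D(\sigma)$. If $\sigma'\in W^?(\rhobar)$ is outer for $x$, then $\sigma'$ is modular.
\end{lemma}

\begin{proof}
For a weight $\kappa$ let $Z(\kappa)\subseteq\Spec R_{\rhobar}$ be the zero set of the annihilator of $\cM(\kappa)$. Let $\tau=\tau(x)$ and let $\Theta$ be a lattice in $\sigma(\tau)$. Then $\cM(\Theta)$ is a nonzero maximal Cohen--Macaulay module over $R'\ho R^\tau$, so its support is a union of irreducible components. After enlarging $E$, each of these is the product of $\Spec R^\tau$ with a component of $\Spec R'$ \cite[Lemma 3.3]{BLGHT}. So the $Z(\kappa)$ with $x\in D(\kappa)$ cover $\Spec R^\tau/\varpi$.

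Choose such a $\kappa$ for which $Z(\kappa)$ contains a component of $C_{\sigma'}$. For every $x'\in D(\kappa)$ we have $Z(\kappa)\subseteq\Spec R^{\tau(x')}$. By Theorem \ref{thm:LLLM}(2), it follows that $x\in D(\kappa)\subseteq D(\sigma')$.

Fix $b\in A_0$. For $\sigma'=F(w,\omega)$, the convex hull of $D(\sigma')b$ is the permutohedron $\omega+\Conv(Ww_hwb)$, and $xb$ is one of its vertices. So $xb$ is also a vertex of the smaller permutohedron attached to $\kappa=F(w_\kappa,\omega_\kappa)$. At a vertex, the tangent cone is spanned by the negative roots for the chamber of that vertex. An inclusion between two such cones is an equality, so there is one $u\in W$ such that $u(xb-\omega)$ and $u(xb-\omega_\kappa)$ both lie in restricted alcoves. This forces $\omega-\omega_\kappa\in X^0$, and we may assume that $\omega=\omega_\kappa$. Then $wb=w_\kappa b$ with $w\in w_\kappa W_a$, so $\kappa=\sigma'$.
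\end{proof}

\begin{proposition}\label{prop:extremal}
A nonzero patched representation has a modular extremal weight.
\end{proposition}

\begin{proof}
We start from a modular weight $F(w,\omega)$ and apply Lemma \ref{lem:outer} repeatedly. Its conditions are imposed separately on each factor, and on any factor we can keep the weight fixed by choosing $x$ for which it is outer. So we may work on a single factor $\GL_m$. Given $\omega$, the condition $t_\omega w\in aW_a$ shows that $w$ is determined by the restricted alcove $z=w_hwA_0$. We denote the weight by $[\omega,z]$. It is outer for $x\in at_{-\eta}W_a$ exactly when $xA_0-\omega\in Wz$. By a vertex of an alcove we mean a point of $X$ in its closure.

\emph{We can arrange that $z=A_0$ and that $\omega$ is a vertex of $aA_0$.} Every alcove with vertex $\omega$ is $xA_0$ for some $x\in D([\omega,z])$, and $[\omega',A_0]$ is outer for $x$ whenever $\omega'$ is a vertex of $xA_0$. The weight $[\omega,A_0]$ is predicted, since every restricted alcove lies below the highest one. So it is modular, and so is $[\omega+e_i,A_0]$ provided that it is predicted.

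We claim that this is the case when the $i$th coordinate is the largest on $aA_0-\omega$. The highest restricted alcove has exactly one vertex $u(N)$ with coordinate sum $N$, for each integer $N$. The weight $[\omega,A_0]$ is predicted if and only if each vertex $y$ of $aA_0-\omega$, of sum $N$ say, lies in $\Conv(Wu(N))$. We may reorder the coordinates so that these $y$ are dominant and $i=1$. For some $0\le k<m$ we have
\[
u=u(N)\equiv\eta-e_1-\dots-e_k\pmod{X^0},\qquad u(N-1)=u-e_{k+1}.
\]
Comparing partial sums, $y-e_1$ can fail to lie in $\Conv(Wu(N-1))$ only if, for some $j>k$, we have $y_1=\dots=y_{j+1}$ and $jy_1=u_1+\dots+u_j$. But then $y_1\ge u_j>u_{j+1}\ge y_{j+1}$, which is absurd. This proves the claim. Lowering the largest coordinate of $aA_0-\omega$ repeatedly makes all coordinates differ by less than $1$, and then $\omega$ is a vertex of $aA_0$.

\emph{We can then make $z$ the highest restricted alcove.} All weights $[\omega,z]$ with $\omega$ a vertex of $aA_0$ are predicted. Let $z,z'$ be restricted alcoves with $z'\in W(z\pm e_i)$. Choose $u\in W$ so that $\omega'=\omega\mp ue_i$ is again a vertex of $aA_0$. Then $[\omega,z]$ and $[\omega',z']$ are both outer for the $x$ with $xA_0=\omega+uz$, so we can pass from the first to the second. Now adding $1$ to the smallest coordinate and reordering takes restricted alcoves to restricted alcoves, and leads from any of them to $A_0$. Reversing these steps, we reach the highest restricted alcove.

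At this point $w\in\Omega$ and $\omega$ is a vertex of $aA_0$. So $t_{-\omega}a\in Ww$, and the weight is extremal.
\end{proof}

\subsection{Adjacent extremal weights}

Let $\Pi$ be a patched representation. For extremal $\sigma$, we give $C_\sigma$ its reduced structure. By Theorem \ref{thm:LLLM}(2,3) it is smooth, and its ideal kills $\cM(\sigma)$. We write $TC_\sigma$ for its tangent space, and put
\[
H(\sigma)=\Hom_\cR(\cM(\sigma),\F)=\Hom_{L_0}(\sigma,\Pi[\m_\cR]).
\]
A tangent vector $\xi$ of $R_{\rhobar}/\varpi$ makes $\F[\varepsilon]$ an $R_{\rhobar}$-module, denoted $\F[\varepsilon]_\xi$.

\begin{lemma}\label{lem:adjacent}
Let $\sigma,\sigma'$ be adjacent extremal weights and let $\tau$ be as in Theorem \ref{thm:LLLM}(4). There is a lattice $\Theta\subset\sigma(\tau)$ with a surjection $\overline\Theta=\Theta/\varpi\to\sigma$, a tangent vector $\xi$ with $TC_{\sigma'}\subseteq TC_\sigma+\F\xi$, and a bijection $v'\mapsto v$ from $H(\sigma')$ to $H(\sigma)$, such that each pair $(v',v)$ extends to a map of exact sequences of $R_{\rhobar}$-modules
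\[
\begin{array}{ccccccccc}
0&\to&\cM(\sigma')&\to&\cM(\overline\Theta)&\to&\cM(\sigma)&\to&0\\
&&\downarrow{\scriptstyle v'}&&\downarrow&&\downarrow{\scriptstyle v}&&\\
0&\to&\F&\to&\F[\varepsilon]_\xi&\to&\F&\to&0.
\end{array}
\]
\end{lemma}

\begin{proof}
Name the variables so that $C_\sigma=\{X=0\}$ and $C_{\sigma'}=\{Y=0\}$ in $\Spec R^\tau/\varpi$, and let $\xi=\partial/\partial X$. The representation $\sigma(\tau)$ is defined over $W(\F)[1/p]$. Choose a $W(\F)$-lattice having $\sigma$ as a quotient, let $\Theta$ be its extension to $\cO$, and let $\Theta'$ be the kernel of $\Theta\to\sigma\otimes\cO/p$. The top row of the diagram is exact by Theorem \ref{thm:LLLM}(1,4) and P2.

Put $Q=\cM(\Theta)$ and $Q'=\cM(\Theta')$. The module $Q/Q'$ is a successive extension of copies of $\cM(\sigma)$, so $Y$ is injective on it by P2. It is killed by $p=XY$, hence by $X$. In the same way $Y$ kills $Q'/pQ$. Thus $XQ\subseteq Q'$ and $YQ'\subseteq XYQ$. As $Q$ has no $p$-torsion, $Q'=XQ$. So $\cM(\sigma')=X\overline Q$, where $\overline Q=\cM(\overline\Theta)$.

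Given $v'$, define $v(q)=v'(Xq)$ for $q\in\overline Q$. This is an injection $H(\sigma')\to H(\sigma)$ of finite-dimensional spaces, and by symmetry it is a bijection. The sequence $(Y,Z_1,Z_2,\dots)$ is regular on $\cM(\sigma)$ by P2. So if $J=(X^2,Y,Z_1,Z_2,\dots)$, then $X\overline Q\cap J\overline Q\subseteq\m_\cR X\overline Q$. Hence $v'$ extends to a linear form $\ell$ on $\overline Q$ that kills $J\overline Q$, and $q\mapsto\ell(Xq)+\ell(q)\varepsilon$ is the middle arrow.
\end{proof}

\section{Patching}\label{sec:patching}

\subsection{Set-up: assumptions and ordinary parts}\label{subsec:setup}

Let $F/F^+$ be a CM extension unramified at all finite places. Let $G_{/F^+}$ be a unitary group in $n$ variables for $F/F^+$, compact at infinity and quasisplit at all finite places. We assume:
\begin{enumerate}[label=A\arabic*]
\item $p>2n+2$ is unramified in $F^+$, and each $v|p$ splits as $\tilde v\tilde v^c$ in $F$;
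\item $U^p=\prod_{v\nmid p}U_v$ is hyperspecial at the inert places, and some $U_v$ has no element of order $p$;
\item $\bar r:G_F\to\GL_n(\F)$ is automorphic of tame level $U^p$, and $\bar r|_{G_{F(\zeta_p)}}$ is absolutely irreducible;
\item $\rhobar=(\bar r|_{G_{F_{\tilde v}}}\otimes\bar\epsilon^{n-1})_{v|p}$ is generic.
\end{enumerate}
We no longer assume that $\rhobar$ is semisimple. Let $S(U^p,E/\cO)_\m$ be the space of smooth functions $G(F^+)\backslash G(\mathbb A_{F^+}^\infty)/U^p\to E/\cO$, localized at the ideal $\m$ of $\bar r$. Let $\T$ be the completed Hecke algebra acting on it, and $\rho_\T$ the lift of $\rhobar$ obtained from the $\T$-valued lift of $\bar r$. For an ideal $\fa\subseteq\m$ of $\T$, put $\pi_\fa=S(U^p,E/\cO)_\m[\fa]$, so that $\pi=\pi_\m$.

We recall some facts from \cite{Em1,Em2}. Let $V$ be a locally admissible $\cO$-torsion representation of $L$ and $P=MN$ a parabolic subgroup. Then $\Ord_P(V)$ is the direct summand of $V^{N_0}$ on which the Hecke operators of the contracting central elements of $M$ are invertible. The functor $\Ord_P$ is transitive and right adjoint to $\Ind_{\overline P}^L$, and the latter is fully faithful. The counit takes the function supported on $\overline PN_0$ with constant value $v$ on $N_0$ to $v$. Finally, if $P$ comes from a pair of opposite filtrations, then inverting the Hecke operators on $H^d(\overline N_0,V)$ gives
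\begin{equation}\label{eq:top}
H^d\Ord_{\overline P}(V)\cong V_{\overline N}\otimes\delta,\qquad\delta=\delta_\cF\delta_{\cF'}^{-1},
\end{equation}
by \cite[Proposition 3.6.2]{Em2}.

To an $m$-dimensional Galois representation $\rho$ we attach the central character $\det\rho\cdot\epsilon^{-m(m-1)/2}$. For a filtration $\cF$ of $\rhobar$, we define $\Ord_\cF(V)$ to be the generalized eigenspace in $\Ord_{P_\cF}(V)$ for the character of the centre of $L_\cF$ attached to $\rhobar_\cF$. Here is the main result.

\begin{theorem}\label{thm:main}
Assume A1--A4. Let $\cF,\cF'$ be filtrations of $\rhobar$ whose graded pieces are semisimple and agree up to order, and suppose that both lift to $\rho_\T\bmod\fa$.
\begin{enumerate}
\item There is a $\T[L_\cF]$-isomorphism $\Ord_\cF(\pi_\fa)\otimes\delta_\cF\cong\Ord_{\cF'}(\pi_\fa)\otimes\delta_{\cF'}$.
\item If $\rho_\T\bmod\fa$ is the direct sum of the graded pieces of $\cF$, then the natural map $\Ind_{\overline P_\cF}^{G_p}\Ord_\cF(\pi_\fa)\to\pi_\fa$ is a split injection.
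\end{enumerate}
\end{theorem}

We use the patching construction of \cite[\S2]{CEG+}, in the form given in \cite[\S3.2]{BHS}. It provides a ring $R_\infty=R^p\ho R_{\rhobar}$ with $R^p$ flat over $\cO$, a power series ring $S_\infty\to R_\infty$ of dimension $\dim R^p+e_{G_p}$, and a smooth $R_\infty[G_p]$-module $\Pi_\infty$ whose dual is finite projective over $S_\infty[[(G_p)_0]]$. There is a surjection $R_\infty\to\T$ inducing $\rho_\T$, and $\pi_\fa$ is the part of $\Pi_\infty$ killed by the preimage of $\fa$.

The construction also has the following property. Fix an open ideal $\mathfrak b\subset S_\infty$, an open subgroup $H\subseteq(G_p)_0$, and finitely many Hecke operators at $p$ of level $H$. Then $\Pi_\infty[\mathfrak b]^H$ is isomorphic, compatibly with these operators and with $R_{\rhobar}$, to the analogous module at some finite Taylor--Wiles level.

\begin{proposition}\label{prop:ord}
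\leavevmode
\begin{enumerate}
\item For a standard parabolic subgroup $Q\subseteq G_p$, we have $\Ord_Q(\Pi_\infty)=\bigoplus_{P_\cE=Q}\Ord_\cE(\Pi_\infty)$, and $R_{\rhobar}$ acts on $\Ord_\cE(\Pi_\infty)$ through $R_\cE$.
\item If $\rhobar_\cE$ is semisimple, then $\Ord_\cE(\Pi_\infty)$ is a patched representation for $\rhobar_\cE$, with $\cR=R^p\ho R_\cE$.
\item Suppose further that $\cF$ refines $\cE$ by cutting one graded piece in two. Let $P=MN$ be the resulting parabolic subgroup of $L=L_\cE$, and $\cP\subseteq L_0$ the corresponding parahoric subgroup. If $\Theta_M$ is a lattice in $\sigma(\tau_M)$ for an extremal type $\tau_M$ of $\rhobar_\cF$, then
\[
\Hom_{M_0}(\Theta_M,\Ord_\cF(\Pi_\infty))=\Hom_{\cP}(\Theta_M,\Ord_\cE(\Pi_\infty)).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Write $Q=LN_Q$ and $H_k=(N_Q)_0L_k(\overline N_Q)_k$. The $L_k$-invariants of $\Ord_Q(\Pi_\infty)$ form the ordinary summand of $\Pi_\infty^{H_k}$ \cite[\S3.3]{Em1}. So their dual is finite projective over $S_\infty[L_0/L_k]$. With Lemma \ref{lem:rings}, this gives P1 and the Cohen--Macaulay assertion in P2.

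Each remaining claim says that a certain summand or isotypic part of the modules $\Pi_\infty[\mathfrak b]^H$ vanishes, or is killed by a certain ideal of $R_{\rhobar}$. So it can be checked at finite level. The framing variables can be ignored there, because the conditions are invariant under conjugation. The spaces of forms are then of the shape $\Lambda\otimes E/\cO$, where $\Lambda$ is a lattice on which the Hecke algebra acts through a reduced ring. It therefore suffices to consider the component $\Sigma$ at $p$ of a classical automorphic representation of weight $0$. It matches a de Rham lift $\rho$ of $\rhobar$ of weight $\eta$ \cite{Car}.

The next argument is standard; compare \cite{Hev}. The ordinary part of $\Sigma$ is the part of its Jacquet module, twisted by the inverse modulus character, on which the centre of $L$ has unit eigenvalues. Work at one place, and let $\boxtimes_i\Sigma_i$ be a constituent of this part, with blocks of size $n_i$. Then $\mathrm{WD}(\rho)^{\mathrm{ss}}=\bigoplus_iW_i$, where
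\[
W_i=\rec(\Sigma_i\otimes|\det|^{(n_i-1)/2+m_i})^{\mathrm{ss}}.
\]
The unit condition says that the Newton number of $W_i$ is the Hodge number of the weights $m_i,\dots,m_i+n_i-1$. The Newton polygon of $\rho$ lies above its Hodge polygon, which has a vertex at every integer. Hence the slopes of consecutive $W_i$ are strictly separated, and each $W_1\oplus\dots\oplus W_i$ defines a weakly admissible subobject. So $\rho$ has a filtration with graded pieces $\rho_i$, where $\rho_i\otimes\epsilon^{-m_i}$ has weight $\eta$ and is matched by $\Sigma_i$. This filtration reduces to a filtration $\cE$ of $\rhobar$, which by (G) is determined by the central characters of the $\Sigma_i$ modulo the maximal ideal. This proves part 1.

If $\boxtimes_i\Sigma_i$ contains a constituent of $\sigma(\tau)$, then $\rho_\cE$ has type $\tau$. It is potentially crystalline if $\tau$ is relevant, as $\tau$ is then multiplicity free. This gives P3, and Theorem \ref{thm:LLLM}(5) gives the rest of P2.

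For part 3, let $\Sigma_L$ be the summand of the ordinary part of $\Sigma$ belonging to $\cE$, and suppose that $\Hom_\cP(\sigma(\tau_M),\Sigma_L)\ne0$. Then $\rho_\cE$ has the type $\tau$ of Lemma \ref{lem:ordinary ring}. By that lemma $\cF$ lifts to $\rho$, and $\rho_\cF$ has weight $\eta$ and type $\tau_M$. Jacquet's lemma in depth zero identifies $\Hom_\cP(\sigma(\tau_M),\Sigma_L)$ with $\Hom_{M_0}(\sigma(\tau_M),(\Sigma_L)_N)$. Since $\tau$ is multiplicity free, the constituents of the twisted Jacquet module that contain $\sigma(\tau_M)$ all match $\rho_\cF$. So the Hecke operators of the centre of $M$ have unit eigenvalues on this space, lifting the character attached to $\rhobar_\cF$. This is what part 3 asserts.
\end{proof}

\subsection{Proof of the main result}

We first treat the case where $\cF$ and $\cF'$ differ by exchanging two consecutive graded pieces. Let $\cE$ be the filtration in which these two are merged. Then $\rhobar_\cE$ is semisimple, and we regard $(\cF,\cF')$ as a pair of opposite filtrations of it. Put $L=L_\cE$, $\Pi=\Ord_\cE(\Pi_\infty)$ and $\cR=R^p\ho R_\cE$. Let $P=MN\subset L$, the integer $d$ and the sequence $\beta$ be as in Lemma \ref{lem:rings}, and let $\gamma$ be the analogous sequence with $\cF$ and $\cF'$ exchanged. By Proposition \ref{prop:ord}(1), $\gamma$ kills $\Ord_\cF(\Pi)$ and $\beta$ kills $\Ord_{\cF'}(\Pi)$. Set
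\[
A=\Ord_\cF(\Pi)[\beta],\qquad A'=\Ord_{\cF'}(\Pi)[\gamma].
\]

\begin{lemma}\label{lem:A}
The representations $A$ and $A'$ are patched for $\rhobar_\cF$ and $\rhobar_{\cF'}$ respectively. If $\sigma\notin W^?(\rhobar_\cE)$ occurs in the reduction of a relevant type, then
\[
\Ext^*_{L_0}(\sigma,\Ind_{\overline P}^LA[\varpi])=0
\]
in the category of smooth $\F$-representations.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:ord}(2) and Lemma \ref{lem:rings}, $\Ord_\cF(\Pi)$ is patched over a ring $R''[[\beta]]\ho R_{\rhobar_\cF}$. Let $\cM$ be its functor. For a Serre weight $\kappa$ of $M$, P3 shows that passing from $\cM(\kappa)$ to $\cM(\kappa)/\beta$ lowers the dimension by $d$. So $\beta$ is a regular sequence on the Cohen--Macaulay module $\cM(\kappa)$. It follows that the functor $\cM/\beta$ is exact and satisfies P1--P3 over $R''\ho R_{\rhobar_\cF}$. The case of $A'$ is the same.

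Thus $A[\varpi]$ is injective over $M_0$, and its Serre weights lie in $W^?(\rhobar_\cF)$. Shapiro's lemma and the Hochschild--Serre spectral sequence give
\[
\Ext^j_{L_0}(\sigma,\Ind_{\overline P}^LA[\varpi])=\Hom_{M_0}(H_j(\overline N_0,\sigma),A[\varpi]),
\]
which vanishes by Proposition \ref{prop:kostant}.
\end{proof}

Let $K^\bullet$ be the Koszul complex of $\beta$ on $\Pi$, in degrees $0,\dots,d$. Its terms are acyclic for $\overline N_0$, and $H^0(K^\bullet)=\Pi[\beta]$. We obtain Hecke-equivariant maps
\begin{equation}\label{eq:psi}
H^d(\overline N_0,\Pi[\beta])\to\mathbb H^d(\overline N_0,K^\bullet)=\Pi^{\overline N_0}/\beta\,\Pi^{\overline N_0}\to\Ord_{\cF'}(\Pi),
\end{equation}
the last being the projection to a direct summand killed by $\beta$. By \eqref{eq:top} the composite comes from an $\cR[M]$-linear map $\Psi:\Pi[\beta]_{\overline N}\otimes\delta\to\Ord_{\cF'}(\Pi)$. The adjunctions now give $\cR[L]$-linear maps
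\begin{equation}\label{eq:split}
\Ind_{\overline P}^LA\to\Pi[\beta,\gamma]\to\Ind_{\overline P}^L(A'\otimes\delta^{-1}).
\end{equation}
Their composite is induced from an $\cR[M]$-linear map $\Phi:A\otimes\delta\to A'$.

\begin{proposition}\label{prop:socle}
Let $\kappa$ be an extremal weight of $\rhobar_\cF$. Then $\Phi$ induces a surjection
\[
\Hom_{M_0}(\kappa,A[\m_\cR])\to\Hom_{M_0}(\kappa\otimes\delta,A'[\m_\cR]).
\]
\end{proposition}

\begin{proof}
Let $\theta\in W_M\eta_M$ be the index of $\kappa$, and let $\overline\Theta_M$ be the reduction of a lattice in the corresponding extremal type. Then $\overline\Theta'_M=\overline\Theta_M\otimes\delta$ is the reduction of a lattice in an extremal type of $\rhobar_{\cF'}$. By Theorem \ref{thm:LLLM}(3) and Lemma \ref{lem:A}, we may replace $\kappa$ and $\kappa\otimes\delta$ by these two representations.

The chambers of $\theta+\eta_{\cF'}$ and $\theta+\eta_\cF$ are separated exactly by the walls of the $d$ roots of $N$. So there is a chain of extremal weights $\sigma_0,\dots,\sigma_d$ of $\rhobar_\cE$, each adjacent to the next, which starts at the first index and ends at the second. Let $\overline\Theta_i\to\sigma_{i-1}$ and $\xi_i$ be given by Lemma \ref{lem:adjacent} for the pair $(\sigma_{i-1},\sigma_i)$.

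By Lemma \ref{lem:ordinary ring}, the differentials of $\beta_1,\dots,\beta_d$ vanish on $TC_{\sigma_0}$, and by Lemmas \ref{lem:rings} and \ref{lem:ordinary ring} they are linearly independent on $TC_{\sigma_d}$. Since $TC_{\sigma_d}\subseteq TC_{\sigma_0}+\sum_i\F\xi_i$, we conclude that
\begin{equation}\label{eq:jacobian}
\det(\xi_i(\beta_j))_{1\le i,j\le d}\ne0.
\end{equation}

Put $V=\Ind_{\overline P}^LA[\varpi]$, which maps to the complex $K^\bullet[\varpi]$. Let $Y$ be either of these two objects. In both cases $\Ext^*_{L_0}(\sigma,Y)=0$ for every unpredicted constituent $\sigma$ of a relevant type: this is Lemma \ref{lem:A} for $V$, and P1 and P2 for $K^\bullet[\varpi]$. The kernel of $\overline\Theta_i\to\sigma_{i-1}$ therefore has the same Ext groups into $Y$ as $\sigma_i$. This gives connecting maps $\Ext^j_{L_0}(\sigma_i,Y)\to\Ext^{j+1}_{L_0}(\sigma_{i-1},Y)$. In the same way, by Lemma \ref{lem:ordinary ring}, we may replace $\sigma_d$ by $\Ind_\cP^{L_0}\overline\Theta_M$, and $\sigma_0$ by the induction of $\overline\Theta'_M$ from the opposite parahoric subgroup. Composing the $d$ connecting maps and restricting to $\overline N_0$, we get an $\cR$-linear map, natural in $Y$,
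\[
\partial_Y:\Ext^0_\cP(\overline\Theta_M,Y)\to\Ext^d_{L_0}(\sigma_0,Y)\to\Hom_{M_0}(\overline\Theta'_M,\mathbb H^d(\overline N_0,Y)).
\]

Proposition \ref{prop:ord}(3) identifies the source and target in the statement with $H(\sigma_d)$ and $H(\sigma_0)$. Let $v_0\in H(\sigma_0)$, and let $v_i\in H(\sigma_i)$ correspond to it under the bijections of Lemma \ref{lem:adjacent}. We compute the image of $v_d$ for $Y=K^\bullet[\varpi]$. The group $\Ext^j_{L_0}(\sigma,Y)$ is dual to the Koszul homology $H_j(\beta;\cM(\sigma))$. So the image of $v_d$ in $\Ext^d_{L_0}(\sigma_0,Y)$ is the linear form
\[
\cM(\sigma_0)=H_d(\beta;\cM(\sigma_0))\to\dots\to H_0(\beta;\cM(\sigma_d))\xrightarrow{v_d}\F.
\]
By the diagrams of Lemma \ref{lem:adjacent}, this equals $v_0$ followed by the connecting maps of the extensions $\F[\varepsilon]_{\xi_i}$ on $H_*(\beta;\F)=\bigwedge\F^d$. The $i$th of these is contraction with $(\xi_i(\beta_j))_j$. So the linear form is $c\,v_0$, where $c=\pm\det(\xi_i(\beta_j))$ is nonzero by \eqref{eq:jacobian}. In other words, the last map in \eqref{eq:psi} sends $\partial_Y(v_d)$ to $c\,v_0$.

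On the other hand, $v_d$ lifts to an element $\tilde v\in\Hom_\cP(\overline\Theta_M,V)$ killed by $\m_\cR$, given by functions supported on $\overline PN_0$. Let $u$ be the image of $\partial_V(\tilde v)$ under
\[
H^d(\overline N_0,V)\to V_{\overline N}\otimes\delta\to A\otimes\delta,
\]
where the second map is evaluation at $1$. Then $u$ is killed by $\m_\cR$. The naturality of $\partial_Y$ and the definition of $\Phi$ give $\Phi(u)=c\,v_0$.
\end{proof}

\begin{proposition}\label{prop:iso}
The map $\Phi$ is an isomorphism.
\end{proposition}

\begin{proof}
Exchanging $\cF$ and $\cF'$ gives $\Phi':A'\to A\otimes\delta$. Regard $f=\Phi'\Phi$ as an endomorphism of $A$. It preserves each finite module $A[\m_\cR^k]^{M_k}$. Fitting's lemma therefore gives a decomposition $A=A_1\oplus A_2$ of $\cR[M]$-modules, with $f$ bijective on $A_1$ and locally nilpotent on $A_2$.

Let $\kappa$ be an extremal weight of $\rhobar_\cF$. By Proposition \ref{prop:socle} for $\Phi$ and for $\Phi'$, the map $f$ is surjective on the finite-dimensional space $\Hom_{M_0}(\kappa,A[\m_\cR])$. So $\kappa$ is not modular for the patched representation $A_2$. Proposition \ref{prop:extremal} gives $A_2=0$. Hence $\Phi'\Phi$ is bijective, and so is $\Phi\Phi'$ by symmetry.
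\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $\cF$ and $\cF'$ differ by one exchange, as above. Since both lift modulo $\fa$, the preimage of $\fa$ in $\cR$ contains $\beta$ and $\gamma$. Taking the submodules killed by it in Proposition \ref{prop:iso} gives part 1. Doing the same in \eqref{eq:split} shows that
\begin{equation}\label{eq:one step}
\Ind_{\overline P}^L\Ord_\cF(\pi_\fa)\to\Ord_\cE(\pi_\fa)\quad\text{is a split injection.}
\end{equation}

In general, consider one member of $\rho_\T\bmod\fa$. The image of the group algebra in its endomorphism ring contains orthogonal idempotents indexed by the residual constituents. By Nakayama's lemma, the lift of a residual subrepresentation, if it exists, is the image of the corresponding sum of idempotents. So the subrepresentations that lift are closed under sums and intersections. The orderings of the graded pieces of $\cF$ that come from liftable filtrations are therefore the linear extensions of a partial order. Any two of these are joined by exchanges of consecutive terms, which proves part 1. Part 2 follows from \eqref{eq:one step} and transitivity, by refining the trivial filtration to $\cF$ one step at a time.
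\end{proof}

\subsection{Applications}

\begin{theorem}\label{thm:application}
Assume A1--A4 and that $\rhobar$ is semisimple. There are cuspidal representations $\pi_\cF$ of $L_\cF$, indexed by the filtrations of $\rhobar$, such that for every filtration $\cE$
\begin{equation}\label{eq:HC}
\Ord_\cE(\pi)\cong\bigoplus_{\cF\text{ refines }\cE}\Ind_{\overline P_\cF\cap L_\cE}^{L_\cE}\pi_\cF.
\end{equation}
In particular $\pi\cong\bigoplus_\cF\Ind_{\overline P_\cF}^{G_p}\pi_\cF$. Moreover:
\begin{enumerate}
\item $\pi_\cF\otimes\delta_\cF$ is independent of the order of the graded pieces of $\cF$;
\item every irreducible subrepresentation of $\pi_\cF\otimes\overline\F_p$ is supersingular;
\item $\pi_\cF\ne0$ if $\cF$ is a composition series.
\end{enumerate}
\end{theorem}

\begin{proof}
We construct $\pi_\cE$ assuming that \eqref{eq:HC} holds for all proper refinements of $\cE$. For such a refinement $\cF$, let $P=MN$ be its parabolic subgroup in $L=L_\cE$, and put $I_\cF=\Ind_{\overline P}^L\pi_\cF$. Since $\pi_\cF$ is a summand of $\Ord_\cF(\pi)$, repeated use of \eqref{eq:one step} gives maps $i_\cF:I_\cF\to\Ord_\cE(\pi)$ and $q_\cF$ in the other direction, with $q_\cF i_\cF=1$.

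For standard parabolic subgroups $P=MN$ and $P'=M'N'$ of $L$, we have
\begin{equation}\label{eq:AHV}
\Ord_P\circ\Ind_{\overline P'}^L\cong\Ind_{\overline P'\cap M}^M\circ\Ord_{P\cap M'}
\end{equation}
on admissible representations \cite[\S5]{AHV}. As the $\pi_\cF$ are cuspidal, it follows that $\Hom_L(I_\cF,I_{\cF'})=0$ unless $P_{\cF'}\subseteq P_\cF$. If $P_{\cF'}=P_\cF$ and $\cF'\ne\cF$, this group also vanishes, because the generalized central characters differ. So the matrix $(q_{\cF'}i_\cF)$ is unitriangular. Hence $\bigoplus_\cF I_\cF$ is a direct summand of $\Ord_\cE(\pi)$, and we let $\pi_\cE$ be a complement.

Let $P\subset L$ be a proper standard parabolic subgroup. By \eqref{eq:AHV}, the inductive hypothesis and Proposition \ref{prop:ord}(1),
\[
\Ord_P\Big(\bigoplus_{\cF}I_{\cF}\Big)\cong\bigoplus_{P_\cF\cap L=P}\Ord_\cF(\pi)=\Ord_P(\Ord_\cE(\pi)),
\]
where both sums run over proper refinements of $\cE$. These representations are admissible. Comparing the dimensions of their invariants under an open pro-$p$ subgroup gives $\Ord_P(\pi_\cE)=0$. So $\pi_\cE$ is cuspidal, and \eqref{eq:HC} is proved.

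It follows that $\pi_\cE$ is the quotient of $\Ord_\cE(\pi)$ by the sum of the images of all maps from proper parabolic inductions of admissible representations. So Theorem \ref{thm:main}(1) gives claim 1.

An irreducible subrepresentation of $\pi_\cE\otimes\overline\F_p$ is not a proper parabolic induction. By \cite{Her}, it is a tensor product of supersingular representations and twists of generalized Steinberg representations. The latter do not occur on blocks of size greater than one, since their Serre weights are not deep, whereas P2 applies to $\Ord_\cE(\Pi_\infty)$. This gives claim 2.

Finally, by Proposition \ref{prop:extremal} and Lemma \ref{lem:adjacent}, all extremal weights of a nonzero patched representation are modular. By Proposition \ref{prop:ord}(3) and induction, $\Ord_\cF(\Pi_\infty)\ne0$ for every $\cF$, and hence $\Ord_\cF(\pi)\ne0$. For a composition series this representation is $\pi_\cF$.
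\end{proof}

Let $\widehat S(U^p,E)_\m$ be the Banach space of continuous automorphic forms, localized at $\m$.

\begin{corollary}\label{cor:banach}
Assume A1--A4 and that $\rhobar$ is semisimple. Let $\p$ be the kernel of a homomorphism $\T\to\cO$, and put $\widehat\pi=\widehat S(U^p,E)_\m[\p]$. Fix a direct sum decomposition of each member of $\rho_\T\bmod\p$, and let $\cF$ run over the filtrations given by orderings of the summands. Then the Banach representation $\Ord_\cF(\widehat\pi)\otimes\delta_\cF$ is independent of $\cF$, and each continuous induction $\Ind_{\overline P_\cF}^{G_p}\Ord_\cF(\widehat\pi)$ is a direct summand of $\widehat\pi$.
\end{corollary}

\begin{proof}
Apply $\Hom_\cO(E/\cO,-)\otimes_\cO E$ to Theorem \ref{thm:main} with $\fa=\p$.
\end{proof}

\noindent The summands here may be irreducible of any dimension, and they need not be de Rham.

\end{document}
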